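\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Lipschitz continuity in the disorder]{Lipschitz Continuity in the Disorder\\ of the Integrated Density of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For lattice Anderson models with a bounded, compactly supported single-site density, we show that the integrated density of states inherits the H\"older exponent of the unperturbed operator, up to a logarithm. This holds in the disorder $\lambda$ and in the energy, uniformly down to $\lambda=0$. A decay condition on the unperturbed operator removes the logarithm. In particular, the density of states of the standard Anderson model is bounded uniformly in $\lambda$, at all energies if $d\ge3$ and away from the three critical energies if $d=2$. For continuum models with centered couplings we obtain every exponent below the unperturbed one.
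\end{abstract}

\maketitle

\section{Introduction and Results.}

The subject of this note is the regularity in $\lambda$, up to and including $\lambda=0$, of the integrated density of states (IDS) $N_\lambda(E)$ of a random Schr\"odinger operator
\[
H_\lambda=H_0+\lambda V_\omega .
\]
Hislop, Klopp, and Schenker \cite{HKS} showed that if $N_0$ is H\"older continuous with exponent $q$, then $\lambda\mapsto N_\lambda(E)$ is H\"older continuous with exponent $q/(2q+3)$ on the lattice, and with any smaller exponent in the continuum. They conjectured, as did Schenker \cite{S}, that Lipschitz continuity in the energy persists with a constant independent of $\lambda$. We raise their lattice exponent to the optimal value $q$, up to a logarithm. We also prove the conjectured Lipschitz bound for a class of operators that includes the standard Anderson model in dimensions $d\geq2$.

We begin with the lattice. Here $H_0$ is a self-adjoint operator on $\ell^2(\Z^d)$ that commutes with a family of twisted shifts $\psi(x)\mapsto e^{i\phi_m(x)}\psi(x-m)$, $m\in\Z^d$. It is of short range, in the sense that $\sum_x(1+|x|)^{1/2}|H_0(x,0)|<\infty$. The potential is $(V_\omega\psi)(x)=\omega_x\psi(x)$. We put
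\[
\nu_\lambda(\Delta)=\E\langle\delta_0,1_\Delta(H_\lambda)\delta_0\rangle,\qquad
N_\lambda(E)=\nu_\lambda((-\infty,E]),
\]
and write $\rho_\lambda=dN_\lambda/dE$ for the density of states (DOS). Throughout, $I$ is an open interval on which
\begin{equation}\label{holder0}
|N_0(E)-N_0(E')|\le C_0|E-E'|^q
\end{equation}
for some $0<q\le1$, and $I'\subset I$ is a compact interval. The first hypothesis below is that of \cite{HKS}. The second is used only to remove a logarithm, and it implies \eqref{holder0} with $q=1$.

\medskip
\noindent{\bf Hypothesis (H1).} {\it The variables $\omega_x$, $x\in\Z^d$, are independent and have a common density $h$, which is bounded and compactly supported.}

\medskip
\noindent{\bf Hypothesis (H2).} {\it On $I$, the function $N_0$ has a H\"older continuous derivative. There are $C,s>0$ such that, for all intervals $\Delta\subset I$ and all $x\in\Z^d$,}
\[
|\langle\delta_x,1_\Delta(H_0)\delta_0\rangle|\le C|\Delta|(1+|x|)^{-s}.
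\]

Our first result concerns the energy. Let $\mathfrak m(t)=t^q\log^{3/2}(2+1/t)$.

\begin{theorem}\label{energy}
Assume (H1) and \eqref{holder0}. There is $C<\infty$ such that the following bounds hold for all $\lambda\in\R$ and $E,E'\in I'$.

\noindent{\rm(a)} $|N_\lambda(E)-N_\lambda(E')|\le C\,\mathfrak m(|E-E'|)$. If $q=1$, then also $\rho_\lambda\le C\log^{3/2}(2+1/|\lambda|)$ almost everywhere on $I'$.

\noindent{\rm(b)} If (H2) holds, then $|N_\lambda(E)-N_\lambda(E')|\le C|E-E'|$.
\end{theorem}

From it we deduce our main result.

\begin{theorem}\label{disorder}
Assume (H1) and \eqref{holder0}. There is $C<\infty$ such that, for all $\lambda,\lambda'\in\R$ and $E\in I'$,
\[
|N_\lambda(E)-N_{\lambda'}(E)|\le C\,\mathfrak m(|\lambda-\lambda'|).
\]
If (H2) holds, the right side may be replaced by $C|\lambda-\lambda'|$.
\end{theorem}

The exponent cannot be increased. Indeed, if $h$ is supported in $[1,2]$ and $\lambda>0$, then $N_0(E)-N_\lambda(E)\ge N_0(E)-N_0(E-\lambda)$.

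The classical bound on the DOS is Wegner's \cite{W},
\begin{equation}\label{wegner}
\rho_\lambda\le\|h\|_\infty/|\lambda| .
\end{equation}
H\"older bounds in the energy that are uniform in $\lambda$ go back to Combes, Hislop, and Klopp \cite{CHK1}, whose method gives the exponent $q/(q+2)$. For translation invariant $H_0$, Schenker \cite{S} obtained $q/(q+1)$. For $q=1$, Fischer and Hasler \cite{FH1} recently reached every exponent below $2/3$. These last two papers also admit unbounded variables and long-range hopping. They interpolate with \eqref{wegner} and do not improve the bound on the DOS itself. Under (H1), all these exponents pass from the energy to the disorder by the elementary inequality \eqref{mono} below. The dependence of the IDS on the single-site law is studied in \cite{HM,Sh}.

A uniform Lipschitz bound is classical for Cauchy variables \cite{Ll}. A further preprint of Fischer and Hasler \cite{FH2} addresses Lipschitz equicontinuity; we have not seen its text and cannot compare its hypotheses with ours. We also mention the local law of Black, Drogin, and Hern\'andez \cite{BDH2} at scales somewhat below $\lambda^2$, and the manuscript \cite{O} on absolutely continuous spectrum. The latter develops resolvent estimates at all scales for the uniform law in $d\ge3$, on an interval near the band edge. Neither result is used here.

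For the standard model, Theorems \ref{energy} and \ref{disorder} read as follows.

\begin{corollary}\label{standard}
Assume (H1), and let $(H_0\psi)(x)=\sum_{|y-x|=1}\psi(y)$. If $d\ge3$, there is $C<\infty$ such that, for all real $\lambda,\lambda',E,E'$,
\[
|N_\lambda(E)-N_{\lambda'}(E')|\le C\big(|\lambda-\lambda'|+|E-E'|\big).
\]
In particular $\sup_\lambda\|\rho_\lambda\|_\infty<\infty$. If $d=2$, the same holds for energies in any compact subinterval of $(-4,0)\cup(0,4)$.
\end{corollary}

In the continuum we take $H_0=(-i\nabla-A_0)^2+V_0$ on $L^2(\R^d)$, with $A_0\in C^1$ and $V_0\in L^\infty$, again commuting with twisted shifts by $\Z^d$. The potential is $V_\omega=\sum_{j\in\Z^d}\omega_ju_j$, where $u_j=u(\cdot-j)$ and $u\ge0$ is bounded with compact support. Now $\nu_\lambda(\Delta)=\E\Tr\chi_01_\Delta(H_\lambda)\chi_0$, where $\chi_j$ is the indicator of the unit cube at $j$. We take $I$ bounded and set $U=\sum_ju_j$.

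\medskip
\noindent{\bf Hypothesis (H3).} {\it We have $\E\,\omega_0=0$, and $1_I(H_0)U1_I(H_0)\ge c_U1_I(H_0)$ for some $c_U>0$.}

\medskip
The second condition is obvious if $\inf U>0$. It also holds if $A_0$ and $V_0$ are periodic, $H_0$ has the unique continuation property, and $u$ is positive on an open set \cite{CHK1,CHK2}.

\begin{theorem}\label{continuum}
For the continuum model, assume (H1), (H3), and \eqref{holder0}. There is $\lambda_0>0$ such that, for every $0<q'<q$,
\[
|N_\lambda(E)-N_{\lambda'}(E')|\le C_{q'}\big(|\lambda-\lambda'|+|E-E'|\big)^{q'}
\]
whenever $|\lambda|,|\lambda'|\le\lambda_0$ and $E,E'\in I'$.
\end{theorem}

Here is the idea of the proof for $q=1$. States of $H_\lambda$ at energy $E$ have a fixed part of their weight in the spectral subspace of $H_0$ for a window of width $\gamma\approx\lambda^2$ about $E$. This is known in various forms \cite{SSW,BDH1,FH1}. The new ingredient, proved in section 2, is that testing against this subspace improves \eqref{wegner} by a factor $\sqrt\gamma$, at all energy scales. That factor cancels $1/\lambda$.

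The two parts of Theorem \ref{energy} are proved in sections 3 and 4. Section 5 contains the proofs of Theorem \ref{disorder} and Corollary \ref{standard}, and section 6 that of Theorem \ref{continuum}. Section 7 lists what we have not proved. We write $ve^*$ for the operator $|v\rangle\langle e|$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\section{A Wegner Estimate with a Test Operator.}

For vectors $v_1,\dots,v_n$ in a Hilbert space, and $\eps$ uniformly distributed on $\{-1,1\}^n$, define
\begin{equation}\label{kappa}
A(\eps)=\sum_{x=1}^n\eps_xv_xv_x^*,\qquad \kappa=\big(\E\|A(\eps)\|^2\big)^{1/2}.
\end{equation}

\begin{proposition}\label{key}
Let $H'$ be self-adjoint on a separable Hilbert space $\mathcal H$. For $1\le x\le n$, let $e_x,v_x\in\mathcal H$, and let $u_x$ be a bounded operator with $u_x\ge e_xe_x^*$. Put
\[
H=H'+\lambda\sum_{x=1}^n\omega_xu_x,\qquad B=\sum_{x=1}^nv_xe_x^*,
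\]
where $\lambda>0$ and the $\omega_x$ satisfy (H1). Then, for every bounded interval $\Delta$,
\[
\E\|B1_\Delta(H)\|_\HS^2\le C_h\,n\kappa\,\frac{|\Delta|}{\lambda},
\]
where $C_h$ depends only on $h$.
\end{proposition}

For orthonormal vectors $v_x=e_x$ we have $\kappa=1$, and this is Wegner's estimate. The proof uses the positive commutator method of Putnam and Kato \cite{K}, which Howland \cite{Ho} applied to random couplings. Our conjugate operator is a matrix function of all the momenta $-i\partial/\partial\omega_x$, and it multiplies from the right. This choice is suggested by Voiculescu's dual systems \cite{V}.

\begin{proof}
We may assume $\kappa>0$. Let $\mathcal V$ be the span of the $v_x$.

\emph{Step 1: a bounded monotone matrix function.} For $a>0$ define operators on $\mathcal V$ by
\[
\Phi_a(\eps)=\begin{cases}
-a&\text{if }A(\eps)\not\ge-a,\\
A(\eps)&\text{if }-a\le A(\eps)\le a,\\
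a&\text{if }A(\eps)\ge-a\text{ and }A(\eps)\not\le a.
\end{cases}
\]
Raising a coordinate of $\eps$ increases $A(\eps)$, so one either stays in the same case or passes to a later one. Hence $\Phi_a$ is nondecreasing in the operator order, and $\|\Phi_a\|\le a$. Put
\[
\Phi_*=\sum_{k\ge0}4^{-k}\Phi_{2^k\kappa},\qquad\text{so that}\quad\|\Phi_*\|\le2\kappa .
\]
Let $\eps^{x,\pm}$ be $\eps$ with its $x$-th coordinate set to $\pm1$. Define
\[
Y_x(\eps)=\max_\pm\|A(\eps^{x,\pm})\|,\qquad z_x=1+4Y_x^2/\kappa^2 .
\]
Then $z_x$ does not depend on $\eps_x$, and $\E z_x\le9$. The least $k\geq0$ with $2^k\kappa\ge Y_x$ satisfies $4^k\le z_x$. Keeping only this term in the sum gives
\begin{equation}\label{jump}
\Phi_*(\eps^{x,+})-\Phi_*(\eps^{x,-})\ge2z_x(\eps)^{-1}v_xv_x^* .
\end{equation}

Let $F(t)=\frac12+\frac1\pi\arctan t$. For $p\in\R^n$, let $\E_p$ be the expectation under which the $\eps_x$ are independent and $\eps_x=1$ with probability $F(p_x)$. The function $\Phi(p)=\E_p\Phi_*$ is smooth with bounded derivatives, and $\|\Phi(p)\|\le2\kappa$. By \eqref{jump} and Jensen's inequality,
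\begin{equation}\label{dPhi}
\partial_x\Phi(p)\ge\frac{v_xv_x^*}{\zeta_x(p)},\qquad \zeta_x(p)=\frac\pi2(1+p_x^2)\,\E_pz_x .
\end{equation}

\emph{Step 2: the commutator.} Let $b=\|h\|_\infty$. Consider the Hilbert space of square integrable functions $f(\omega,t)$ on $\R^n\times[0,b]^n$, with Lebesgue measure, whose values are Hilbert--Schmidt maps $\mathcal V\to\mathcal H$. Let $\hat f(p,t)$ be the unitary Fourier transform in $\omega$. Define self-adjoint operators by
\[
(\mathbf Hf)(\omega,t)=H(\omega)f(\omega,t),\qquad
\widehat{\mathbf\Phi f}(p,t)=\hat f(p,t)\Phi(p).
\]
The operator $\mathbf\Phi$ commutes with left multiplication by $H'$ and by $u_x$, and $\omega_x$ acts on $\hat f$ as $i\partial/\partial p_x$. Therefore
\[
[\mathbf H,\mathbf\Phi]=i\mathbf C,\qquad \widehat{\mathbf Cf}=\lambda\sum_xu_x\hat f\,\partial_x\Phi .
\]
This identity holds on the functions $f$ for which $H'f$ and all $\omega_xf$ are square integrable. They form a $\mathbf\Phi$-invariant core for $\mathbf H$. Since $\mathbf C$ is bounded, the identity extends to the domain of $\mathbf H$. Let $\mathbf P=1_\Delta(\mathbf H)$. Subtracting the midpoint of $\Delta$ from $\mathbf H$ in the commutator, we get
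\begin{equation}\label{upper}
\|\mathbf{PCP}\|\le|\Delta|\,\|\mathbf\Phi\|\le2\kappa|\Delta| .
\end{equation}
On the other hand, \eqref{dPhi} and $u_x\ge e_xe_x^*$ give
\begin{equation}\label{lower}
\langle f,\mathbf Cf\rangle\ge\lambda\sum_x\int\zeta_x^{-1}|\langle e_x,\hat fv_x\rangle|^2\,dp\,dt .
\end{equation}

\emph{Step 3: the trial vector.} Let $\varphi$ be the indicator of the set $\{(r,t)\in\R\times[0,b]:t<h(r)\}$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on the support of $h$. Put
\[
\psi_x(\omega,t)=\chi(\omega_x)\prod_{y\ne x}\varphi(\omega_y,t_y),\qquad
\Psi=\sum_x\psi_x\,e_xv_x^* .
\]
On the set where $t_y<h(\omega_y)$ for all $y$, we have $\Psi=B^*$. Integrating over this set only,
\begin{equation}\label{trial}
\E\|B1_\Delta(H)\|_\HS^2\le\|\mathbf P\Psi\|^2 .
\end{equation}
Since $\varphi$ is real and normalized, $\int|\hat\varphi(\cdot,t)|^2dt$ is an even probability density. Its integral against $F$ is therefore $1/2$. So averaging $\E_pz_x$ over the $p_y$, $y\neq x$, with this density produces the uniform expectation $\E z_x$. It follows that
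\[
\int|\hat\psi_x|^2\zeta_x\,dp\,dt\le c_h:=\tfrac{9\pi}2\,b\,\|\chi\|_{H^1}^2 .
\]
By \eqref{lower} and the Cauchy--Schwarz inequality, every $f$ satisfies
\[
|\langle\Psi,f\rangle|^2=\Big|\sum_x\int\overline{\hat\psi_x}\,\langle e_x,\hat fv_x\rangle\,dp\,dt\Big|^2
\le\frac{c_hn}\lambda\langle f,\mathbf Cf\rangle .
\]
Take $f=\mathbf P\Psi$ and use \eqref{upper}. This gives $\|\mathbf P\Psi\|^2\le2c_hn\kappa|\Delta|/\lambda$, and \eqref{trial} completes the proof.
\end{proof}

To estimate $\kappa$ we use the matrix Hoeffding inequality \cite[Theorem 1.3]{T}. For rank-one summands it says the following. If the $\xi_x\in[-1,1]$ are independent and centered, and $\sigma^2\geq\max_x\|v_x\|^2\,\|\sum_xv_xv_x^*\|$, then
\begin{equation}\label{hoeffding}
\Prob\Big\{\Big\|\sum_{x=1}^n\xi_xv_xv_x^*\Big\|\ge t\Big\}\le2n\,e^{-t^2/(8\sigma^2)} .
\end{equation}
Integration in $t$ yields Rudelson's bound \cite{R},
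\begin{equation}\label{rudelson}
\kappa\le C\sigma\sqrt{\log(2n)} .
\end{equation}

\section{Proof of Theorem 1.1(a).}

We first make some reductions, which stay in force in section 4. Replacing $\omega$ by $-\omega$ if necessary, we take $\lambda>0$. By \eqref{wegner}, we may assume $\lambda\le\lambda_0$, with $\lambda_0$ as small as we wish. Subtracting the mean of $\omega_0$ shifts the energy by $O(\lambda)$, which is absorbed by enlarging $I'$ slightly within $I$. After rescaling $\lambda$, we may thus assume
\[
\E\,\omega_0=0,\qquad|\omega_0|\le1 .
\]
Fix $E\in I'$. All constants will be uniform in $E$. By \eqref{holder0},
\begin{equation}\label{window}
\nu_0([E-t,E+t])\le Ct^q\qquad(t>0).
\end{equation}
By the shift symmetry, $\nu_0$ is the spectral measure of $H_0$ in each $\delta_x$, and $|f(H_0)(x,y)|$ depends only on $x-y$.

Let $\Lambda$ be a cube of side $L=\lceil\lambda^{-5}\rceil$, with $n=L^d$ sites, and let $V_\Lambda=1_\Lambda V_\omega$. For $\lambda^2\le\gamma\le1$ put
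\begin{equation}\label{D}
\Pi=1_{[E-\gamma,E+\gamma]}(H_0),\qquad D=H_0-E+2\gamma\Pi .
\end{equation}
Then $|D|\ge\max(\gamma,|H_0-E|)$. Let $\kappa$ be given by \eqref{kappa} with $v_x=\Pi\delta_x$, $x\in\Lambda$.

Let $\mathcal B$ be the event that $D+\lambda V_\Lambda$ has spectrum in $(-\gamma/4,\gamma/4)$. Let $\mathcal B_x\supset\mathcal B$ be the event that this happens for some value of $\omega_x\in[-1,1]$, the other variables being kept fixed. Thus $\mathcal B_x$ does not depend on $\omega_x$. Put $\beta=\max_{x\in\Lambda}\Prob(\mathcal B_x)$.

\begin{lemma}\label{reduction}
For every interval $\Delta\ni E$ with $|\Delta|\le\gamma/16$,
\[
\nu_\lambda(\Delta)\le C\min\Big\{\frac{\kappa|\Delta|}\lambda,\ \gamma^q\Big\}+C\,\frac{\beta|\Delta|}\lambda .
\]
\end{lemma}

\begin{proof}
Write $P=1_\Delta(H_\lambda)$, $Z=1_\Lambda P$, and $\tn X^2=\E\|X\|_\HS^2$. Then $\tn Z^2=n\nu_\lambda(\Delta)$, and
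\begin{equation}\label{identity}
(D+\lambda V_\Lambda)Z=2\gamma\Pi Z+Z(H_\lambda-E)P+[H_0,1_\Lambda]P .
\end{equation}
The second term on the right has norm at most $\gamma\tn Z/16$. For the third, let $T_m$ be the part of $H_0$ that hops by $m\in\Z^d$. The matrix $[T_m,1_\Lambda]$ has at most $C|m|n/L$ nonzero entries. They lie in distinct rows and have modulus $|H_0(m,0)|$. Summing over $m$ gives, for small $\lambda_0$,
\[
\tn{[H_0,1_\Lambda]P}\le CL^{-1/2}\tn Z\le\gamma\tn Z/16 .
\]
Outside $\mathcal B$, the inverse of $D+\lambda V_\Lambda$ has norm at most $4/\gamma$. Hence
\[
\tn Z\le\tn{1_{\mathcal B}Z}+8\tn{\Pi Z}+\tfrac12\tn Z .
\]
The usual spectral averaging in the single variable $\omega_x$ gives
\[
\tn{1_{\mathcal B}Z}^2\le\sum_{x\in\Lambda}\E\{1_{\mathcal B_x}\langle\delta_x,P\delta_x\rangle\}\le n\beta\|h\|_\infty|\Delta|/\lambda .
\]
Next, $\tn{\Pi Z}^2\le\|\Pi1_\Lambda\|_\HS^2\le Cn\gamma^q$. Finally, condition on the variables outside $\Lambda$ and apply Proposition \ref{key} with $e_x=\delta_x$, $u_x=\delta_x\delta_x^*$, and $B=\Pi1_\Lambda$. This gives $\tn{\Pi Z}^2\le C_hn\kappa|\Delta|/\lambda$.
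\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}(a)]
Put $\ell=\log(1/\lambda)$. By \eqref{window} and \eqref{rudelson},
\[
\kappa\le C\gamma^{q/2}\ell^{1/2}.
\]
We bound $\beta$ by matrix concentration, as in \cite{BDH1}. Let $W=|D|^{-1/2}$. Then $\|W\|^2\le1/\gamma$, and a dyadic decomposition with \eqref{window} gives $\|W\delta_x\|^2\le C\gamma^{q-1}\ell$. So \eqref{hoeffding} applies to the vectors $W\delta_x$ with $\sigma^2=C\gamma^{q-2}\ell$. Define
\[
\gamma_\lambda=(K\lambda\ell)^{2/(2-q)},
\]
where $K$ is a large constant. For small $\lambda_0$ we have $\lambda^2\le\gamma_\lambda\le\lambda$.

If $\gamma\ge\gamma_\lambda$, then $\lambda^2\sigma^2\le C/(K^2\ell)$. In the sum
\[
\lambda WV_\Lambda W=\lambda\sum_{y\in\Lambda}\omega_y(W\delta_y)(W\delta_y)^*,
\]
the term $y=x$ has norm at most $\lambda\sigma\le1/4$, whatever the value of $\omega_x$. The rest has norm at most $1/4$ outside an event of probability $2ne^{-cK^2\ell}$, which is at most $\lambda$ for $K$ large. When both bounds hold,
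\begin{equation}\label{inverse}
(D+\lambda V_\Lambda)^{-1}=W(\sgn D+\lambda WV_\Lambda W)^{-1}W
\end{equation}
has norm at most $2/\gamma$. Therefore $\beta\le\lambda$.

Let $\Delta\ni E$. If $|\Delta|\le\gamma_\lambda/16$, we use Lemma \ref{reduction} with $\gamma=\gamma_\lambda$. Since $1/\lambda=K\ell\gamma_\lambda^{q/2-1}$, it gives
\[
\nu_\lambda(\Delta)\le C\gamma_\lambda^{q-1}\ell^{3/2}|\Delta| .
\]
For $q=1$ this is the asserted bound on $\rho_\lambda$. For every $q$ it is at most $C\mathfrak m(|\Delta|)$, because $|\Delta|\le\gamma_\lambda\le\lambda$. If $\gamma_\lambda/16\le|\Delta|\le1/16$, we take $\gamma=16|\Delta|$ and obtain $\nu_\lambda(\Delta)\le C|\Delta|^q$. For longer intervals, $\nu_\lambda(\Delta)\le1$ suffices.
\end{proof}

\section{Proof of Theorem 1.1(b).}

We need bounds on $\kappa$ and $\beta$ without logarithms. Both will follow from one lemma, in which the random variables are inserted one at a time and corrected so that the resolvent is a martingale. The argument is in the spirit of the barrier method \cite{BSS} and of random characteristics \cite{SW}. Fourth-power row sums are used to control fluctuations in \cite{BDH2}, and together with a random order of insertion in \cite{O}. In this section $|f|_r$ denotes the $\ell^r$ norm.

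\begin{lemma}\label{barrier}
For each $\delta\in(0,1)$ there are $c_0\in(0,1/4]$ and $n_0$ with the following property. Let $n\ge n_0$, let $X$ be an invertible Hermitian matrix, and let $v_1,\dots,v_n$ be vectors. Suppose that the matrix $M_{xy}=\langle v_x,X^{-1}v_y\rangle$ satisfies, for some $\alpha\in(0,1/4]$ and all $x$,
\begin{equation}\label{initial}
|M_{xx}|\le\alpha,\quad|M\delta_x|_2^2\le c_0,\quad\|M\|\le\alpha^{-1},\quad|M\delta_x|_4^2\le\alpha n^{-\delta}.
\end{equation}
Fix an index $j$, and let $\xi_y\in[-1,1]$, $y\ne j$, be independent and centered. Then, with probability at least $1-1/n$, for every $\xi_j\in[-1,1]$ there are real numbers $w_x$ with $|w_x-\xi_x|\le4\alpha$ such that $X+\sum_xw_xv_xv_x^*$ is invertible and has as many negative eigenvalues as $X$.
\end{lemma}

\begin{proof}
Let $T=\lceil3n\log n\rceil$. Choose $y_1,\dots,y_T$ uniformly from $\{1,\dots,n\}$, independently of each other and of $\xi$. Define Hermitian matrices $G_k$, starting from $G_0=M$. If $y_k=j$, put $G_k=G_{k-1}$. If $y_k=y\ne j$, we say that $y$ is visited, and put
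\[
G_k=Q_y(G_{k-1}-\xi_yg_yg_y^*)Q_y,\qquad g_y=G_{k-1}\delta_y,\quad Q_y=1-\delta_y\delta_y^* .
\]
After the first visit to $y$, its row and column vanish, and later visits have no effect. At the first visit, $\xi_y$ is independent of the past. Let $\tau$ be the first $k$ at which $G=G_k$ violates, for some $x$, one of
\begin{equation}\label{running}
|G_{xx}|\le2\alpha,\quad|G\delta_x|_2^2\le2c_0,\quad\|G\|\le\frac{n^{\delta/4}}\alpha,\quad|G\delta_x|_4^2\le\alpha n^{-3\delta/4}.
\end{equation}
In Steps 1--3 we examine one transition from a matrix $G$ satisfying \eqref{running}. We fix an integer $p\ge8/\delta$ and write $f=G\delta_x$. A visit to $y$ replaces $f$ by $Q_y(f-\xi_yf(y)g_y)$ if $y\ne x$, and by $0$ if $y=x$.

\emph{Step 1: the operator norm.} Compression by $Q_y$ does not increase the trace of an even power. Expand $\Tr(G-\xi_yg_yg_y^*)^{2p}$. The term linear in $\xi_y$ has mean zero. A word with $m\ge2$ factors $g_yg_y^*$ has trace $\prod_{i=1}^m(G^{a_i+2})_{yy}$, where $a_i\geq0$ and $\sum a_i=2p-m$. Put $\mu_r=(|G|^r)_{yy}$. Two applications of H\"older's inequality bound the modulus of this trace by
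\[
\mu_2^{m-1}\mu_{2p-m+2}\le\mu_2^{m/2}\mu_{2p}\le2c_0(G^{2p})_{yy}.
\]
Averaging over $y$, we see that one transition multiplies $\Tr G^{2p}$, in conditional expectation, by at most $1+C_pc_0/n$.

\emph{Step 2: the $\ell^4$ norms.} Put $F=|f|_4^4$, $d_y=f(y)g_y$, and
\[
s_y=\sum_z\big(|f(z)|^2|d_y(z)|^2+|d_y(z)|^4\big).
\]
The matrix $(|G_{zy}|^2)$ has row and column sums at most $2c_0$. Hence $\sum_ys_y\le4c_0F\le F$. Expansion and the Cauchy--Schwarz inequality give
\[
|f-\xi_yd_y|_4^4=F-\xi_yl_y+O(s_y),\qquad l_y^2\le16Fs_y,
\]
where $l_y=4\Re\sum_z|f(z)|^2\overline{f(z)}d_y(z)$. By Taylor's formula, the $p$-th power has mean at most $F^p+C_pF^{p-1}s_y$. So one transition also multiplies $F^p$, in conditional expectation, by at most $1+C_pc_0/n$.

Choose $c_0$ so that $4C_pc_0\le1$. Then $(1+C_pc_0/n)^T\le n$, and
\[
\E\Tr G_{T\wedge\tau}^{2p}\le n^2\alpha^{-2p},\qquad
\E|G_{T\wedge\tau}\delta_x|_4^{4p}\le n(\alpha n^{-\delta})^{2p}.
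\]
By Markov's inequality, the probability that $G_{T\wedge\tau}$ violates the third or fourth condition in \eqref{running} is at most $2n^{2-p\delta/2}\le2n^{-2}$.

\emph{Step 3: the diagonal and the $\ell^2$ norms.} A visit to $y\ne x$ changes $G_{xx}/\alpha$ by $-\xi_y|f(y)|^2/\alpha$, and a visit to $x$ sets it to zero. Here
\[
\sum_y\big(|f(y)|^2/\alpha\big)^2\le n^{-3\delta/2}.
\]
Next, put $b_y=\langle f,Q_yg_y\rangle=\overline{(Gf)(y)}-\overline{f(y)}G_{yy}$. Since $|g_y|_2\le1$,
\begin{align*}
|Q_y(f-\xi_yd_y)|_2^2&=|f|_2^2-|f(y)|^2-2\xi_y\Re(f(y)b_y)+\xi_y^2|f(y)|^2|Q_yg_y|_2^2\\
&\le|f|_2^2-2\xi_y\Re(f(y)b_y).
\end{align*}
We have $|b|_\infty\le1$ and $|b|_2\le2\|G\|$. Therefore
\[
\sum_y|f(y)b_y|^2\le|f|_4^2\,|b|_4^2\le|f|_4^2\,|b|_2\le2n^{-\delta/2}.
\]
Thus, up to time $T\wedge\tau$, the number $G_{xx}/\alpha$ is either zero or its initial value plus a martingale, and $|f|_2^2$ is at most its initial value plus a martingale. Both martingales start at zero. They have increments bounded by $R=3n^{-\delta/4}$ and total conditional variance at most $S=32n^{-\delta/2}\log n$. By Freedman's inequality \cite{F}, the probability that such a martingale reaches modulus $c_0$ is at most $2\exp(-c_0^2/(2S+2Rc_0))$. This decays faster than any power of $n$.

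Take a union bound over $x$ and combine with Step 2. The probability that some $y\ne j$ is never visited is at most $ne^{-T/n}\le n^{-2}$. So, for large $n$, with probability at least $1-1/n$ the bounds \eqref{running} hold for all $k\le T$ and every $y\ne j$ is visited. We now work on this event.

\emph{Step 4: the coefficients.} At the first visit to $y$, let $G$ be the matrix just before the visit, and put
\[
w_y=\frac{\xi_y}{1-\xi_yG_{yy}} .
\]
Then $|w_y-\xi_y|\le4\alpha$, $1+w_yG_{yy}>0$, and $w_y/(1+w_yG_{yy})=\xi_y$.

Let $X_k$ be $X$ plus the terms $w_yv_yv_y^*$ for the indices visited by time $k$. We claim that $X_k$ is invertible, has as many negative eigenvalues as $X$, and satisfies $(G_k)_{xx'}=\langle v_x,X_k^{-1}v_{x'}\rangle$ for unvisited $x,x'$. Suppose this holds before the first visit to $y$. Adding $tw_yv_yv_y^*$, $0\le t\le1$, multiplies the determinant by $1+tw_yG_{yy}>0$, so no eigenvalue crosses zero. The rank-one resolvent formula gives the assertion about $G_k$. This proves the claim by induction.

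At time $T$ only $j$ remains, and $|(G_T)_{jj}|\le2\alpha$. The same step can therefore be carried out at $j$ for any $\xi_j\in[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}(b)]
Let $|f|\le1$ be a Borel function supported in an interval of length $t\le1$ contained in $I$. By (H2), $|f(H_0)(x,0)|\le Ct(1+|x|)^{-s}$ and $|f(H_0)\delta_0|_2^2\le Ct$. Splitting the sum at $|x|=R=t^{-1/(2d)}$ gives
\begin{equation}\label{lfour}
|f(H_0)\delta_0|_4^4\le Ct^4R^d+Ct^3R^{-2s}\le Ct^{3+4\theta},\qquad4\theta=\min(1/2,s/d).
\end{equation}
We use Lemma \ref{barrier} with $\delta=\theta/(2d)$. In \eqref{D} we take $\gamma=K\lambda^2$, where $K\geq1$ is fixed below. Then $\gamma^{2\theta}n^\delta\to0$ as $\lambda\to0$.

\emph{The bound on $\beta$.} We have $(D\mp\gamma/2)^{-1}=r_\pm(H_0-E)$, where
\[
|r_\pm(t)|\le\frac2{\max(\gamma,|t|)},\qquad
\Big|r_\pm(t)-\frac{1_{\{|t|>\gamma\}}}t\Big|\le\frac{2\gamma}{\max(\gamma,|t|)^2}.
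\]
For small $\gamma$, the operators $R_\pm=(D\mp\gamma/2)^{-1}$ therefore satisfy
\begin{equation}\label{free}
\begin{gathered}
|R_\pm(x,x)|\le C_1,\qquad|R_\pm\delta_x|_2^2\le C_1/\gamma,\\
\|R_\pm\|\le C_1/\gamma,\qquad|R_\pm\delta_x|_4^2\le C_1\gamma^{-1/2+2\theta},
\end{gathered}
\end{equation}
with $C_1$ independent of $\gamma$. The first bound holds because the truncated Hilbert transforms of a H\"older continuous density are bounded. The second follows from \eqref{window}, and the third is immediate. For the fourth, apply \eqref{lfour} to the dyadic pieces of $r_\pm$ within a fixed distance of $0$; the remaining piece is a uniformly bounded operator.

Approximate $D$ by a self-adjoint operator $\tilde D$ with finite spectrum and $\|\tilde D-D\|\le\gamma^3$. This changes $R_\pm$ by $O(\gamma)$ in norm, so \eqref{free} holds for $\tilde D$ after increasing $C_1$. The smallest $\tilde D$-invariant subspace $\mathcal K$ containing $\ell^2(\Lambda)$ is finite dimensional. On $\mathcal K^\perp$ we have $V_\Lambda=0$ and $|\tilde D|\ge\gamma-\gamma^3$.

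Fix $K\ge\max(1,C_1^2,C_1/c_0,32C_1)$. Apply Lemma \ref{barrier} on $\mathcal K$ with
\[
X=\tilde D\mp\gamma/2,\qquad v_x=\sqrt\lambda\,\delta_x,\qquad\xi_x=\omega_x,\qquad\alpha=C_1\lambda .
\]
For small $\lambda$, \eqref{free} implies \eqref{initial}. The two choices of $X$ have the same number $k$ of negative eigenvalues.

Fix $j\in\Lambda$. With probability at least $1-2/n$, and for every value of $\omega_j$, the lemma yields potentials $w^\pm$ with $\|\lambda w^\pm-\lambda V_\Lambda\|\le4\alpha\lambda\le\gamma/8$. On $\mathcal K$, the operator $\tilde D+\lambda w^\pm$ has exactly $k$ eigenvalues below $\pm\gamma/2$. So $\tilde D+\lambda V_\Lambda$ has at most $k$ eigenvalues below $3\gamma/8$, and at least $k$ below $-3\gamma/8$. It therefore has no spectrum in $(-3\gamma/8,3\gamma/8)$, and $\mathcal B_j$ does not occur. We conclude that $\beta\le2/n\le\lambda$.

\emph{The bound on $\kappa$.} Now take $v_x=\Pi\delta_x$, $\xi_x=\eps_x$, and $\alpha=C_2\sqrt\gamma$. Let $X$ be $\alpha$ times the identity on the span of the $v_x$, so that $M=\alpha^{-1}1_\Lambda\Pi1_\Lambda$. By \eqref{window} and \eqref{lfour},
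\[
|M_{xx}|\le\frac{C\gamma}\alpha,\quad|M\delta_x|_2^2\le\frac{C\gamma}{\alpha^2},\quad\|M\|\le\frac1\alpha,\quad|M\delta_x|_4^2\le\frac{C\gamma^{3/2+2\theta}}{\alpha^2}.
\]
Thus \eqref{initial} holds if $C_2$ is large and $\lambda$ is small. With probability at least $1-1/n$, the lemma gives $\alpha+\sum w_xv_xv_x^*>0$. Since $\sum v_xv_x^*\le1$, this implies $A(\eps)\ge-5\alpha$. The same holds for $-\eps$, and always $\|A(\eps)\|\le1$. Hence $\kappa^2\le25\alpha^2+2/n\le C\lambda^2$.

Lemma \ref{reduction} now gives $\nu_\lambda(\Delta)\le C|\Delta|$ for every interval of length at most $\gamma/16$ that meets $I'$. Longer subintervals of $I'$ are handled by additivity.
\end{proof}

\section{Proof of Theorem 1.2.}

Let $a$ be a deterministic bound for $\|V_\omega\|$. At its points of continuity, the IDS is the limit of the normalized eigenvalue counting functions of the restrictions of $H_\lambda$ to large cubes \cite{CL,HLMW}. The min-max principle and right continuity therefore give, on the lattice and in the continuum,
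\begin{equation}\label{mono}
N_\lambda(E-a|\lambda-\lambda'|)\le N_{\lambda'}(E)\le N_\lambda(E+a|\lambda-\lambda'|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{disorder}]
Choose a compact interval $I''\subset I$ whose interior contains $I'$. If $|\lambda-\lambda'|$ is small, all energies in \eqref{mono} lie in $I''$, and Theorem \ref{energy} for $I''$ gives both assertions. Otherwise they follow from $0\le N_\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{standard}]
We verify (H2). Let $d\ge3$. We have
\[
\langle\delta_x,e^{itH_0}\delta_0\rangle=\prod_{i=1}^dk_{x_i}(t),\qquad
k_m(t)=\frac1\pi\int_0^\pi e^{2it\cos\phi}\cos(m\phi)\,d\phi .
\]
Each $k_m$ is the Fourier transform of a function dominated by $(4-E^2)^{-1/2}$ on $(-2,2)$, and this majorant lies in $L^{5/3}$. So $\|k_m\|_{L^{5/2}}\le C$ by the Hausdorff--Young inequality. Also $|k_m(t)|=|J_m(2t)|\le C(1+|m|)^{-1/3}$ for all $t$ \cite{La}. Interpolation gives $\|k_m\|_{L^d}\le C(1+|m|)^{-1/18}$. By H\"older's inequality and Fourier inversion, the decay condition in (H2) holds with $I=\R$ and $s=1/18$. Since $|k_0(t)|^d\le C(1+|t|)^{-3/2}$, the density $\rho_0$ is H\"older continuous.

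For $|\lambda|\le1$ the spectra lie in a fixed compact interval, to which we apply Theorem \ref{energy}(b). For $|\lambda|\ge1$ we use \eqref{wegner}. Thus $\rho_\lambda$ is uniformly bounded, and \eqref{mono} completes the proof for $d\geq3$.

Let $d=2$ and $0<|E|<4$. The level set $2\cos p_1+2\cos p_2=E$ is a smooth closed curve on which the gradient does not vanish, so $\rho_0$ is smooth near $E$. The curvature is a nonzero multiple of $E(1-\cos p_1\cos p_2)$, which does not vanish either. Stationary phase gives (H2) with $s=1/2$, locally uniformly in $E$. Theorems \ref{energy} and \ref{disorder} now apply.
\end{proof}

\section{Proof of Theorem 1.4.}

We may assume $|\omega_0|\le1$, $U\le1$, $c_U\le1$, and $0\leq\lambda\le1$. The single-site perturbations now have infinite rank, but at bounded energies they are close to operators of small rank. Let $Q_\lambda$ be the spectral projection of $H_\lambda$ for $(-\infty,1+\sup I]$, and put $S=H_\lambda+\|V_0\|_\infty+2$.

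\begin{lemma}\label{schatten}
For real $\vartheta\in C_c^\infty(\R^d)$, the operators $\vartheta Q_\lambda$ and $S^{1/2}\vartheta Q_\lambda$ belong to every Schatten class $\mathfrak S_p$, $p>0$. The bounds are uniform in $\omega$, in $\lambda$, and under translations of $\vartheta$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the support of $\vartheta$. Since $S\ge(-i\nabla-A_0)^2+1$, the diamagnetic inequality gives $\chi S^{-1/2}\in\mathfrak S_{2d}$, uniformly \cite[Theorems 2.13 and 4.1]{Si}. For $\psi$ in the domain of $S$,
\[
\|S^{1/2}\vartheta\psi\|^2=\Re\langle\vartheta^2\psi,S\psi\rangle+\||\nabla\vartheta|\psi\|^2\le C\|\chi\psi\|^2+C\|\chi S\psi\|^2 .
\]
As $SQ_\lambda$ is bounded, $\chi Q_\lambda\in\mathfrak S_p$ implies $S^{1/2}\vartheta Q_\lambda\in\mathfrak S_p$. Then $\vartheta Q_\lambda=\chi S^{-1/2}\cdot S^{1/2}\vartheta Q_\lambda$ lies in $\mathfrak S_{p'}$ with $1/p'=1/p+1/(2d)$. Start from the bounded operators and iterate, using nested cutoffs.
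\end{proof}

\begin{proof}[Proof of Theorem \ref{continuum}]
Fix a small $\delta>0$. Let $\Delta$ be an interval of small length $\eta$ containing a point $E\in I'$. It suffices to prove
\begin{equation}\label{goal}
\nu_\lambda(\Delta)\le C\eta^{q-5\delta}\qquad(0<\lambda\le\lambda_0).
\end{equation}
The theorem then follows from \eqref{mono}, after enlarging $I'$. Put
\[
c_1=\frac{c_U}{24},\qquad\gamma_*=(\eta^{-2\delta}\lambda)^{2/(2-q)},\qquad
\gamma=\max\Big\{\frac\eta{c_1},\ \min\Big\{\frac\lambda{c_1},\gamma_*\Big\}\Big\}.
\]
For small $\eta$, and a small $\lambda_0$ independent of $\delta$, we have $\gamma\le1$ and $[E-\gamma,E+\gamma]\subset I$. Define $\Pi$ and $D$ by \eqref{D}, and put $W=|D|^{-1/2}$ and $P=1_\Delta(H_\lambda)$.

Let $0\le\Theta\le1$ be smooth, equal to $1$ on a cube of side $L=\lceil\eta^{-3}\rceil$, and supported within distance $1$ of that cube, with derivatives bounded independently of $L$. Let $\Lambda$ be the set of $j$ for which the supports of $u_j$ and $\Theta$ meet. Then $n=|\Lambda|$ is comparable to $L^d$. Let $U_\Lambda$ and $V_\Lambda$ be the sums defining $U$ and $V_\omega$, restricted to $\Lambda$. Put $Z=\Theta P$. Lemma \ref{schatten} bounds $\chi_jP$ and $\chi_j(-i\nabla-A_0)P$ in Hilbert--Schmidt norm. Counting unit cubes, we get
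\begin{equation}\label{boundary}
\|Z\|_\HS^2\le Cn,\qquad\|[H_0,\Theta]P\|_\HS^2+\|(U\Theta-U_\Lambda)P\|_\HS^2\le Cn/L .
\end{equation}

\emph{Reduction to rank one.} Let $m=\lceil\eta^{-\delta}\rceil$. Let $f_{j,1},\dots,f_{j,m}$ be orthonormal left singular vectors of $u_j^{1/2}Q_0$ for its $m$ largest singular values. Put $e_{j,i}=u_j^{1/2}f_{j,i}$. Then $e_{j,i}e_{j,i}^*\le u_j$, and Lemma \ref{schatten} gives, for every $N$,
\begin{equation}\label{rank}
\Big\|Q_0\Big(u_j-\sum_{i=1}^me_{j,i}e_{j,i}^*\Big)\Big\|_\HS\le C_N\eta^N .
\end{equation}
Since $n$ and $1/\gamma$ are bounded by powers of $1/\eta$, these errors are negligible below. The support of $u_j$ meets a bounded number of unit cubes, so $\|f(H_0)e_{j,i}\|^2\le C\int|f|^2d\nu_0$ for bounded Borel functions $f$. In particular,
\begin{equation}\label{vectors}
\|\Pi e_{j,i}\|^2\le C\gamma^q,\qquad\|WQ_0e_{j,i}\|^2\le C\gamma^{q-1}\log(1/\eta).
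\end{equation}

\emph{The good event.} We claim that
\begin{equation}\label{good}
\lambda\|WV_\Lambda W\|\le c_1
\end{equation}
with probability at least $1-\eta$. If $\gamma\ge\lambda/c_1$, this always holds. Otherwise $\gamma\ge\gamma_*$, that is, $\lambda\le\eta^{2\delta}\gamma^{1-q/2}$. Write $W=WQ_0+W(1-Q_0)$. The terms containing $1-Q_0$ contribute at most $3\lambda\gamma^{-1/2}\le3\eta^{2\delta}$. By \eqref{rank}, the remaining term is, up to a negligible error, the sum over $i\le m$ of
\[
\lambda\sum_{j\in\Lambda}\omega_j(WQ_0e_{j,i})(WQ_0e_{j,i})^* .
\]
By \eqref{hoeffding} and \eqref{vectors}, each of these has norm at most $C\lambda\gamma^{q/2-1}\log(1/\eta)$ outside an event of probability $\eta^2$. Their total is $O(\eta^\delta\log(1/\eta))$, which proves the claim.

\emph{Conclusion.} Assume \eqref{good}. By \eqref{inverse}, the inverse of $D+\lambda V_\Lambda$ has norm at most $2/\gamma$ and differs from $D^{-1}$ by at most $2c_1/\gamma$. The identity \eqref{identity} holds with $\Theta$ in place of $1_\Lambda$. Using $(1-\Pi)D^{-1}\Pi=0$, $\eta\le c_1\gamma$, and \eqref{boundary}, we obtain
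\[
\|(1-\Pi)Z\|_\HS\le6c_1\|Z\|_\HS+C\sqrt{n\eta}.
\]
By (H3),
\[
c_U\|\Pi Z\|_\HS\le\|\Pi U\Pi Z\|_\HS\le\|\Pi UZ\|_\HS+\|(1-\Pi)Z\|_\HS .
\]
With our choice of $c_1$, these two bounds and \eqref{boundary} give $\|Z\|_\HS\le C\|\Pi U_\Lambda P\|_\HS+C\sqrt{n\eta}$. When \eqref{good} fails we use $\|Z\|_\HS^2\le Cn$. Taking expectations,
\[
\nu_\lambda(\Delta)\le Cn^{-1}\E\|\Pi U_\Lambda P\|_\HS^2+C\eta .
\]

If $\gamma=\eta/c_1$, then \eqref{goal} follows from $\|\Pi U_\Lambda\|_\HS^2\le Cn\gamma^q$. Otherwise $\gamma\le\gamma_*$, that is, $1/\lambda\le\eta^{-2\delta}\gamma^{q/2-1}$. By \eqref{rank} we may replace $\Pi U_\Lambda$ by $\sum_{i\le m}B_i$, where $B_i=\sum_{j\in\Lambda}(\Pi e_{j,i})e_{j,i}^*$. Condition on the variables outside $\Lambda$ and apply Proposition \ref{key} to each $B_i$. By \eqref{rudelson} and \eqref{vectors}, the corresponding $\kappa$ is at most $C\gamma^{q/2}\log^{1/2}(1/\eta)$. Hence
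\[
\nu_\lambda(\Delta)\le Cm^2\gamma^{q/2}\log^{1/2}(1/\eta)\,\frac\eta\lambda+C\eta\le C\eta^{1-5\delta}\gamma^{q-1}.
\]
Since $\gamma\ge\eta$, this proves \eqref{goal}.
\end{proof}

\section{Additional Comments and Conjectures}

We expect Theorems \ref{energy}(a) and \ref{disorder} to hold without the logarithm in general, but we have removed it only under (H2). That hypothesis fails for the one-dimensional Laplacian. Schenker's form of the conjecture \cite{S} allows any $C^1$ symbol at a noncritical energy, and unbounded variables with all moments finite. We have not proved it in that generality.

In the continuum, a nonzero mean of $\omega_0$ adds the periodic potential $\lambda(\E\,\omega_0)U$ to $H_0$. If $U$ is constant, this is a shift of the energy, and Theorem \ref{continuum} still applies. Otherwise our proof would need \eqref{holder0} for the perturbed periodic operators, uniformly in $\lambda$.

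Under (H2), Theorems \ref{energy} and \ref{disorder} imply that $\rho_\lambda\to\rho_0$ in the weak-$*$ topology of $L^\infty(I')$. It is also conjectured in \cite{HKS} that $|\rho_\lambda(E)-\rho_0(E)|$ is bounded by a power of $|\lambda|$. Proposition \ref{key} gives only upper bounds, with a constant that is not sharp, and it does not settle that question.

\begin{thebibliography}{99}

\bibitem{BSS} J.~Batson, D.~A.~Spielman, N.~Srivastava: Twice-Ramanujan sparsifiers, {\it SIAM J.\ Comput.} {\bf 41}, 1704--1721 (2012).

\bibitem{BDH1} A.~Black, R.~Drogin, F.~Hern\'andez: Tail bounds for the Dyson series of random Schr\"odinger equations, arXiv:2502.02566.

\bibitem{BDH2} A.~Black, R.~Drogin, F.~Hern\'andez: Self-consistent equations and quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{CL} R.~Carmona, J.~Lacroix: {\it Spectral theory of random Schr\"odinger operators}, Boston: Birkh\"auser, 1990.

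\bibitem{CHK1} J.~M.~Combes, P.~D.~Hislop, F.~Klopp: H\"older continuity of the integrated density of states for some random operators at all energies, {\it Int.\ Math.\ Res.\ Not.} {\bf 2003}, 179--209.

\bibitem{CHK2} J.~M.~Combes, P.~D.~Hislop, F.~Klopp: An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators, {\it Duke Math.\ J.} {\bf 140}, 469--498 (2007).

\bibitem{FH1} J.~Fischer, D.~Hasler: On H\"older equicontinuity of the integrated density of states for random Schr\"odinger operators on $\Z^d$, arXiv:2611.25077.

\bibitem{FH2} J.~Fischer, D.~Hasler: On Lipschitz equicontinuity of random Schr\"odinger operators on lattices, arXiv:2611.32521.

\bibitem{F} D.~A.~Freedman: On tail probabilities for martingales, {\it Ann.\ Probab.} {\bf 3}, 100--118 (1975).

\bibitem{HKS} P.~D.~Hislop, F.~Klopp, J.~H.~Schenker: Continuity with respect to disorder of the integrated density of states, {\it Illinois J.\ Math.} {\bf 49}, 893--904 (2005).

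\bibitem{HM} P.~D.~Hislop, C.~A.~Marx: Dependence of the density of states on the probability distribution for discrete random Schr\"odinger operators, arXiv:1804.02444.

\bibitem{Ho} J.~S.~Howland: Perturbation theory of dense point spectra, {\it J.\ Funct.\ Anal.} {\bf 74}, 52--80 (1987).

\bibitem{HLMW} T.~Hupfer, H.~Leschke, P.~M\"uller, S.~Warzel: Existence and uniqueness of the integrated density of states for Schr\"odinger operators with magnetic fields and unbounded random potentials, {\it Rev.\ Math.\ Phys.} {\bf 13}, 1547--1581 (2001).

\bibitem{K} T.~Kato: Smooth operators and commutators, {\it Studia Math.} {\bf 31}, 535--546 (1968).

\bibitem{La} L.~J.~Landau: Bessel functions: monotonicity and bounds, {\it J.\ London Math.\ Soc.} {\bf 61}, 197--215 (2000).

\bibitem{Ll} P.~Lloyd: Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, {\it J.\ Phys.\ C} {\bf 2}, 1717--1725 (1969).

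\bibitem{O} OpenAI: Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint, github.com/openai/math (2026).

\bibitem{R} M.~Rudelson: Random vectors in the isotropic position, {\it J.\ Funct.\ Anal.} {\bf 164}, 60--72 (1999).

\bibitem{S} J.~H.~Schenker: H\"older equicontinuity of the integrated density of states at weak disorder, {\it Lett.\ Math.\ Phys.} {\bf 70}, 195--209 (2004).

\bibitem{SSW} W.~Schlag, C.~Shubin, T.~Wolff: Frequency concentration and location lengths for the Anderson model at small disorders, {\it J.\ Anal.\ Math.} {\bf 88}, 173--220 (2002).

\bibitem{Sh} M.~Shamis: On the continuity of the integrated density of states in the disorder, arXiv:1903.12222.

\bibitem{Si} B.~Simon: {\it Trace ideals and their applications}, 2nd ed., Providence: Amer.\ Math.\ Soc., 2005.

\bibitem{SW} P.~von Soosten, S.~Warzel: Random characteristics for Wigner matrices, {\it Electron.\ Commun.\ Probab.} {\bf 24} (2019).

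\bibitem{T} J.~A.~Tropp: User-friendly tail bounds for sums of random matrices, {\it Found.\ Comput.\ Math.} {\bf 12}, 389--434 (2012).

\bibitem{V} D.~Voiculescu: The analogues of entropy and of Fisher's information measure in free probability theory V, {\it Invent.\ Math.} {\bf 132}, 189--227 (1998).

\bibitem{W} F.~Wegner: Bounds on the density of states in disordered systems, {\it Z.\ Phys.\ B} {\bf 44}, 9--15 (1981).

\end{thebibliography}
\end{document}
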